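\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}

\title{Honest Definitions for NIP Formulas in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson proved that in an NIP metric structure, every definable predicate has uniform honest definitions and uniform definability of types over finite sets (UDTFS), and asked whether it is enough for the predicate itself to be NIP.
We show that it is: both properties characterize NIP for a single predicate in an arbitrary continuous theory.

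We then bound the number of parameters for two-valued formulas.
A formula of VC-dimension $d$ has a uniform honest definition with $O(d^2\log d)$ parameters, where the previous bounds were at least exponential.
This gives sample compression schemes of size $O(d^2\log d)$ for all VC classes, improving the recent bound $O(d^2\log^2 d)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Honest definitions were introduced by Chernikov and Simon to study externally definable sets \cite{cs1}.
They later showed that one formula can serve as an honest definition for all instances of a given formula, which implies uniform definability of types over finite sets (UDTFS) \cite{cs2}.
Their proof requires the whole theory to be NIP.
In classical logic, this hypothesis was reduced to NIP for the formula alone, by Eshel and Kaplan for UDTFS \cite{ek} and by Bays, Kaplan and Simon for honest definitions \cite{bks}.
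Anderson extended the Chernikov--Simon theorem to NIP metric structures, and left open whether the local results extend as well \cite[Section 4]{anderson}.

The counterpart of UDTFS in machine learning is sample compression.
Floyd and Warmuth conjectured that a set system of VC-dimension $d$ has a compression scheme of size $O(d)$ \cite{fw}.
Moran and Yehudayoff obtained size $2^{O(d)}$ \cite{my}, and Cai et al.\ recently obtained $O(d^2\log^2d)$ \cite{cai}.
Approximate schemes for real-valued classes appear in \cite{hks} and \cite{aiyer}.
These schemes reconstruct a function by choosing members of the class, for instance the first ones in a fixed linear order.
Such choices need not be definable, so the schemes do not directly give UDTFS.

Our first theorem answers Anderson's question. The terms are defined in Section \ref{sec_prelim}.

\begin{thm}\label{thm_main}
Let $\phi(x;y)$ be a definable predicate in any complete continuous theory. The following are equivalent:
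\begin{enumerate}
\item $\phi(x;y)$ is NIP.
\item $\phi(x;y)$ has uniform honest definitions.
\item $\phi(x;y)$ has UDTFS.
\end{enumerate}
\end{thm}

The proofs in \cite{ek} and \cite{bks} rest on the existence of types isolated by boundedly many parameters, and Example \ref{ex_isolation} shows that the direct continuous analogue of this is false.
We instead average finite differences of the support function of the class, at randomly perturbed points.
The perturbations are modelled on Bourgain's construction of small convex combinations of slices in the dual of a Banach space not containing $\ell_1$ (see \cite{ggms}).
The use of the minimax theorem followed by sampling for the dual class comes from \cite{my}.

We next ask how many parameters an honest definition needs.
For a classical formula of VC-dimension $d$, the construction in \cite{bks} starts from types that are compressible with about $d2^{d+1}$ parameters.
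We obtain a polynomial bound.

\begin{thm}\label{thm_poly}
Let $\phi(x;y)$ be a formula in any complete classical theory, and suppose that its instances $\phi(x;b)$ form a set system of VC-dimension at most $d\geq1$.
Then $\phi$ has a uniform honest definition $\psi(x;z)$ in which $z$ consists of $O(d^2\log 2d)$ copies of $x$.
The implied constant is absolute.
\end{thm}

\begin{cor}\label{cor_compression}
Every set system of VC-dimension at most $d\geq 1$ has a labeled sample compression scheme that keeps $O(d^2\log 2d)$ examples and $O(d\log^2 2d)$ bits of side information.
\end{cor}

The outline of this proof is due to Cai et al.\ \cite{cai}.
They increase the entropy of a distribution on the cells cut out by a finite set, allow a small additional error at each step, and finish with multiplicative weights.
Their step uses a linear order on the class and gains a constant amount of entropy.
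Our new ingredient, Lemma \ref{lem_increment}, needs no order and gains an amount proportional to $\log d$.
The first feature makes the result definable, and the second saves a logarithm.

The bound one would most like in Theorem \ref{thm_poly} is $O(d)$, which would be a definable form of the Floyd--Warmuth conjecture.
We do not reach it.
Counting subsets of size $d$ shows that $d$ parameters can be necessary, so a factor of $d\log d$ remains.
For real-valued predicates, our bound also depends on the dual class.

Section \ref{sec_combo} contains the combinatorial results, which use no logic.
Section \ref{sec_prelim} fixes the model-theoretic definitions, and Section \ref{sec_HD} proves the two theorems.

\section{Combinatorics of VC Classes}\label{sec_combo}

A class $Q\subseteq[0,1]^A$ \emph{shatters} $B\subseteq A$ \emph{at} $(r,s)$ if for each $B'\subseteq B$, some $q\in Q$ is at most $r$ on $B'$ and at least $s$ on $B\setminus B'$.
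It is a \emph{VC class} if for each $r<s$, the finite sets shattered at $(r,s)$ have bounded size.
Logarithms are natural, $H$ denotes Shannon entropy, and $\sigma_1,\sigma_2,\dots$ are independent uniform signs.

\begin{defn}
The \emph{width} and \emph{dual width} of a nonempty class $Q\subseteq[0,1]^A$ are
\[
r_Q(n)=\sup_{a_1,\dots,a_n\in A}\E\sup_{q\in Q}\Big|\sum_{i}\sigma_iq(a_i)\Big|,\qquad
r^*_Q(n)=\sup_{q_1,\dots,q_n\in Q}\E\sup_{a\in A}\Big|\sum_{i}\sigma_iq_i(a)\Big|.
\]
\end{defn}

Both are nondecreasing in $n$ and at most $n$.

\begin{fact}[{\cite[Theorem 2.11 and Fact 2.14]{randomVC}}]\label{fact_width}
If $Q$ is a VC class, then $r_Q(n)=o(n)$ and $r_Q^*(n)=o(n)$.
\end{fact}

The cited theorem concerns Gaussian widths without absolute values.
These dominate Rademacher widths up to a constant factor, and inserting the absolute value at most doubles the width and adds $\sqrt n$.
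We also use the standard symmetrization inequality: if $Y_1,\dots,Y_n$ are i.i.d.\ random bounded functions on a set, each with finitely many possible values, then
\begin{equation}\label{eq_symm}
\E\Big\|\frac1n\sum_iY_i-\E Y_1\Big\|_\infty\leq\frac2n\,\E\Big\|\sum_i\sigma_iY_i\Big\|_\infty .
\end{equation}

\begin{fact}[Minimax theorem, \cite{fan}]\label{fact_minimax}
Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $Y$ be a nonempty convex set.
If $F:X\times Y\to\mathbb R$ is continuous and affine in the first variable and convex in the second, then $\max_x\inf_yF(x,y)=\inf_y\max_xF(x,y)$.
\end{fact}

\subsection{Upper Envelopes for Function Classes}

Fix a nonempty class $Q\subseteq[0,1]^A$ on a nonempty set $A$.
For finitely supported $v:A\to\mathbb R$, write $\langle v,q\rangle=\sum_av(a)q(a)$, and define
\[
h(v)=\sup_{q\in Q}\langle v,q\rangle,\qquad \partial_v(a)=h(v+\one_a)-h(v)\in[0,1].
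\]
For a tuple $Z=(z_1,\dots,z_j)$ from $A$, write $|Z|=j$ and $\sigma Z=\sum_i\sigma_i\one_{z_i}$.
The next theorem approximates any member of $Q$ by an average of functions $\partial_v$.
The lower bound holds on all of $A$, and this will give honesty.

\begin{thm}\label{thm_envelope}
Let $\eps>0$. Suppose that $n,m,l$ are positive integers such that, with $\Lambda=1+n/\eps$,
\[
r_Q(j)\leq\eps j\ \text{ for all }j>n,\qquad r_Q^*(m)\leq\eps m,\qquad 2\Lambda r_Q(l)\leq\eps l.
\]
Let $f\in Q$ and let $A_0\subseteq A$ be finite.
Then there are tuples $Z_1,\dots,Z_m$ from $A_0$ of length at most $n$, and a vector $v'=\frac\Lambda l\sum_{j=1}^ls_j\one_{a_j}$ with $a_j\in A$ and $s_j\in\{-1,0,1\}$, such that
\[
u=\frac1m\sum_{i=1}^m\E_\sigma\,\partial_{v'+\sigma Z_i}
\]
satisfies $u\geq f-9\eps$ on $A$ and $u\leq f+9\eps$ on $A_0$.
\end{thm}

\begin{proof}
For a tuple $Z$ from $A_0$, let
\[
G_Z(v)=\E_\sigma h(v+\sigma Z)-\langle v,f\rangle-\eps|Z|.
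\]
Let $\mathcal Z$ be the finite set of tuples from $A_0$ of length at most $n$, and let $G=\max_{Z\in\mathcal Z}G_Z$.
As $f\in Q$, we have $G\geq G_\emptyset\geq0$.
As $G_Z\leq G_\emptyset+r_Q(|Z|)-\eps|Z|$, we have $G(0)\leq n$, and $G_Z\leq G$ for tuples $Z$ of \emph{any} length.
Let $V=\inf_v(G(v)+\eps\|v\|_1)$, and fix $v$ with
\[
G(v)+\eps\|v\|_1\leq V+\eps .
\]
Since $V\leq n$, we have $\|v\|_1\leq\Lambda$.

We now dualize this minimization.
Let $K$ be the closed convex hull of $Q$ in the product topology, so that $h(w)=\max_{q\in K}\langle w,q\rangle$.
A \emph{plan} consists of a probability distribution $\rho$ on $\mathcal Z$ and an element $q_{Z,\sigma}\in K$ for each $Z\in\mathcal Z$ and $\sigma\in\{\pm1\}^{|Z|}$.
Its payoff against a finitely supported $w$ is
\[
\E_{Z\sim\rho}\E_\sigma\big[\langle w+\sigma Z,q_{Z,\sigma}\rangle-\eps|Z|\big]-\langle w,f\rangle+\eps\|w\|_1 .
\]
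In the coordinates $\rho(Z)$ and $\rho(Z)q_{Z,\sigma}$, the plans form a compact convex set on which the payoff is continuous and affine.
The payoff is convex in $w$, and its maximum over plans is $G(w)+\eps\|w\|_1$.
By Fact \ref{fact_minimax}, some plan has payoff at least $V$ against every $w$.
Fix it, and let $q_Z=\E_\sigma q_{Z,\sigma}\in K$ and $\bar q=\E_{Z\sim\rho}q_Z$.

Taking $w=t\one_a$ and letting $t\to\pm\infty$ gives
\begin{equation}\label{eq_mean}
|\bar q(a)-f(a)|\leq\eps\quad\text{for all }a\in A .
\end{equation}
Next, consider the nonnegative quantities
\[
\gamma_Z=\E_\sigma\big[h(v+\sigma Z)-\langle v+\sigma Z,q_{Z,\sigma}\rangle\big],\qquad \Delta_Z=G(v)-G_Z(v).
\]
The payoff against $v$ equals $G(v)+\eps\|v\|_1-\E_\rho(\gamma_Z+\Delta_Z)$, so $\E_\rho(\gamma_Z+\Delta_Z)\leq\eps$.

Set
\[
u_Z^+(a)=\E_\sigma\,\partial_{v+\sigma Z}(a),\qquad u_Z^-(a)=\E_\sigma\big[h(v+\sigma Z)-h(v+\sigma Z-\one_a)\big].
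\]
From $h(v+\sigma Z\pm\one_a)\geq\langle v+\sigma Z,q_{Z,\sigma}\rangle\pm q_{Z,\sigma}(a)$ we get $u_Z^+\geq q_Z-\gamma_Z$ and $u_Z^-\leq q_Z+\gamma_Z$ on $A$.
For $a\in A_0$, appending $a$ to $Z$ gives
\[
\tfrac12\big(u_Z^+(a)-u_Z^-(a)\big)-\eps=G_{Za}(v)-G_Z(v)\leq\Delta_Z .
\]
Thus
\begin{equation}\label{eq_sandwich}
u_Z^+\geq q_Z-\gamma_Z\ \text{ on }A,\qquad u_Z^+\leq q_Z+\gamma_Z+2\Delta_Z+2\eps\ \text{ on }A_0 .
\end{equation}

It remains to sample.
The expectation defining $r_Q^*(m)$ is a convex, lower semicontinuous function of $(q_1,\dots,q_m)$, so $r_K^*(m)=r_Q^*(m)$.
Draw $Z_1,\dots,Z_m$ independently from $\rho$.
By \eqref{eq_symm}, the expected value of
\[
\Big\|\frac1m\sum_iq_{Z_i}-\bar q\Big\|_\infty+\frac1m\sum_i(\gamma_{Z_i}+2\Delta_{Z_i})
\]
is at most $4\eps$.
Fix an outcome where it is at most $4\eps$.
By \eqref{eq_mean} and \eqref{eq_sandwich}, $\frac1m\sum_iu_{Z_i}^+$ is at least $f-5\eps$ on $A$ and at most $f+7\eps$ on $A_0$.

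Finally, let $Y$ equal $\Lambda\,\mathrm{sign}(v(a))\one_a$ with probability $|v(a)|/\Lambda$ for each $a$, and $0$ with the remaining probability.
Then $\E Y=v$.
By \eqref{eq_symm}, applied to functions on $Q$, some average $v'$ of $l$ values of $Y$ satisfies $\sup_{q\in Q}|\langle v-v',q\rangle|\leq2\Lambda r_Q(l)/l\leq\eps$.
Replacing $v$ with $v'$ changes each value of $h$ by at most $\eps$, and hence each $u^+_{Z_i}$ by at most $2\eps$.
\end{proof}

A set system of bounded VC-dimension on a finite set always has a member determined by boundedly many of its values, and this is the starting point of \cite{ek,bks}.
The corresponding approximate statement for functions fails.

\begin{example}\label{ex_isolation}
Fix $k,n\geq2$, and let $A$ be the set of nonempty sequences from $\{0,\dots,k\}$ of length at most $n$.
For $s\in A\cup\{\emptyset\}$, let $p_s$ be the indicator of the set of nonempty initial segments of $s$, and let
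\[
Q=\Big\{\tfrac12\big((1-|s|/n)p_b+p_s\big):\ |b|=n,\ |s|\leq n\Big\}.
\]
The functions $p_s$ form a set system of VC-dimension $1$, so $r_Q(j)=O(\sqrt j)$ uniformly in $k$ and $n$.
Every $q\in Q$ has a representation with $|s|<n$, because $\frac12p_s$ for $|s|=n$ also arises from the pair $(s,\emptyset)$.
Given $S\subseteq A$ with $|S|\leq k$, replace $s$ by a one-term extension $s'\notin S$.
This changes $q$ by at most $1/(2n)$ on $S$, but by at least $1/4$ at $s'$.
\end{example}

\subsection{An Entropy Increment}

To avoid the dual width for set systems, we need the following lemma, which involves no VC hypothesis.
In the application, $G$ is a set of concepts, and each $i\in I$ is a way of modifying many of them at a common point $x_i$.

\begin{lem}\label{lem_increment}
There is an absolute constant $0<\theta<1$ such that the following holds for all $0<\beta\leq\theta$.
Let $(G,\nu)$ and $(I,\rho)$ be finite probability spaces, let $P=\nu\times\rho$, and let $E\subseteq G\times I$ satisfy $P(E)\geq1/8$.
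Suppose that we are given sets $D_e\subseteq A$ for $e\in E$ and points $x_i\in A$ for $i\in I$, such that $x_i\in D_{(g,i)}$ whenever $(g,i)\in E$, and
\begin{equation}\label{eq_base}
P\{e\in E:a\in D_e\}\leq\theta\beta\quad\text{for all }a\in A.
\end{equation}
Then there are a finite set $Z\subseteq A$ and a random pair $(g,D)$, where $g$ has law $\nu$ and $D$ is empty or equal to some $D_{(g,i)}$, such that
\[
\Pb[a\in D]\leq\beta\ \text{ for all }a\in A,\qquad H(D\cap Z\mid g)-\theta\beta|Z|\geq\theta\log(1/\beta).
\]
\end{lem}

\begin{proof}
We may assume that $\nu$ and $\rho$ have full support.
By keeping the $x_i$ and one point from each atom of the Boolean algebra generated by the $D_e$, we may assume that $A$ is finite.
Let $m=\lfloor1/(64\beta)\rfloor$.
We take $\theta$ small enough that $\theta\leq 1/128$ and $\log m\geq\frac12\log(1/\beta)$; one more smallness condition appears at the end.

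The plan is to subsample $I$, at a different rate for each $e\in E$, and to discount the sets $D_e$ that pass through overloaded points.
We choose the rates so that most $e$ are discounted by one half on average.
Comparing two correlated samples then shows that the entropy cannot be small.

\emph{Step 1: Sampling and discounting.}
Let $X=(X_1,X_2,\dots)$ be i.i.d.\ with law $\rho$.
For real $t\geq m$, let $\omega_t(n)$ be the length of $(n-1,n]\cap(t,2t]$ divided by $t$.
Thus $\sum_n\omega_t(n)=1$ and $\omega_t(n)\leq1/t$.
Fix $L>m$ with $|I|L^{-1/2}\leq\theta$.
Given $\mathbf t=(t_e)\in[m,L]^E$, assign to $e=(g,i)\in E$ the weight
\[
w_e(X)=\nu(g)\sum_n\omega_{t_e}(n)\one[X_n=i].
\]
It has mean $P(e)$ and variance at most $\nu(g)^2/t_e$.
For $y\in[0,\infty)^A$, write $y(D)=\sum_{a\in D}y(a)$.
Let $y_X$ minimize
\[
\sum_{e\in E}w_e(X)\exp(-y(D_e))+\beta\,y(A),
\]
with the choice depending only on the weights, and put $s_e(X)=\exp(-y_X(D_e))$.
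The first-order conditions, and comparison with $y=0$, give
\begin{equation}\label{eq_kkt}
\sum_{e:\,a\in D_e}w_es_e\leq\beta\ \text{ for all }a\in A,\qquad \E\,y_X(A)\leq1/\beta .
\end{equation}
Together with \eqref{eq_base}, this implies
\begin{equation}\label{eq_ghost}
\sum_{e\in E}P(e)\,\E\,y_X(D_e)\leq\theta .
\end{equation}

\emph{Step 2: Choosing the rates.}
Let $S_e(\mathbf t)=\E[w_es_e]/P(e)$.
By strict convexity of the exponential, all minimizers have the same value of $y(D_e)$ when $w_e>0$.
Minimizers are locally bounded in the weights, and limits of minimizers are minimizers.
Hence $w_es_e$ is a continuous function of the weights, and $S_e$ is continuous in $\mathbf t$.
Apply Brouwer's theorem to the map that replaces each $t_e$ by the point of $[m,L]$ nearest to $t_e+\frac12-S_e(\mathbf t)$.
We obtain $\mathbf t$, fixed from now on, such that
\[
S_e>\tfrac12\implies t_e=m,\qquad S_e<\tfrac12\implies t_e=L .
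\]

Let $E_+$ and $E_-$ be the sets where $S_e>\frac12$ and $S_e<\frac12$.
An element $(g,i)\in E_+$ has positive weight only if $i\in\{X_{m+1},\dots,X_{2m}\}$.
Applying \eqref{eq_kkt} at the corresponding points $x_i$ gives $\sum_{E_+}w_es_e\leq m\beta$.
Thus $P(E_+)\leq2m\beta\leq1/32$.
For $E_-$, the variance bound and \eqref{eq_ghost} give
\[
\tfrac12P(E_-)\leq\sum_{e\in E_-}\E[w_e(1-s_e)]\leq\sum_{e\in E_-}\E|w_e-P(e)|+\sum_{e\in E_-}P(e)\,\E\,y_X(D_e)\leq2\theta ,
\]
so $P(E_-)\leq1/32$.
Therefore the elements with $S_e=\frac12$ have mass at least $1/16$.

Choose a set $E_0$ of these elements, of mass at least $1/32$, on which $\lfloor\log_2t_e\rfloor$ has constant parity.
Call the integer intervals $(2^j,2^{j+2}]$, for $j\geq 0$ of this parity, \emph{blocks}.
The blocks are disjoint, and for $e\in E_0$ the support of $\omega_{t_e}$ lies in a single block of size at most $3t_e$.

\emph{Step 3: The random pair.}
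Let $B_g=\nu(g)^{-1}\sum_{i:(g,i)\in E}w_{(g,i)}$.
This is a sum of independent variables in $[0,1/m]$ with total mean at most $1$, so
\begin{equation}\label{eq_norm}
\E\max(B_g-1,0)\leq m^{-1/2}.
\end{equation}
Given $X$, draw $g$ from $\nu$.
Then choose a position $N$, giving each $n$ with $e=(g,X_n)\in E$ the probability
\[
\omega_{t_e}(n)\,s_e(X)/\max(1,B_g)\leq1/m,
\]
and set $D=D_{(g,X_N)}$.
With the remaining probability, set $N=*$ and $D=\emptyset$.
For every value of $X$, \eqref{eq_kkt} gives $\Pb[a\in D\mid X]\leq\beta$.
We claim that some value of $X$ satisfies the conclusion of the lemma.
Suppose not.

For each value of $X$, choose $Z$ maximizing $H(D\cap Z\mid g)-2\theta\beta|Z|$, with entropies computed for that value of $X$.
Comparison with the empty set gives $H(D\cap Z\mid g)\geq2\theta\beta|Z|$.
By our supposition, it follows that
\[
H(D\cap Z\mid g)<2\theta\log(1/\beta)\leq4\theta\log m .
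\]
Comparison with $Z\cup\{a\}$ gives $H(\one[a\in D]\mid g,D\cap Z)\leq2\theta\beta$.

Let $(\tilde N,\tilde D)$ be a conditionally independent copy of $(N,D)$ given $X$, $g$ and $D\cap Z$.
The entropy of a bit with mean $r$ is at least $r(1-r)$, so
\begin{equation}\label{eq_close}
\Pb[a\in D\setminus\tilde D\mid X]\leq2\theta\beta\quad\text{for all }a\in A.
\end{equation}
Let $\zeta$ be the probability of the observed value of $D\cap Z$, given $X$ and $g$.
Then $\E\log(1/\zeta)\leq4\theta\log m$, so $\Pb[\zeta\leq m^{-1/2}]\leq8\theta$.
If $\zeta>m^{-1/2}$ and $N\neq*$, then $\tilde N=N$ with conditional probability at most $1/(m\zeta)\leq m^{-1/2}$.
Thus
\begin{equation}\label{eq_distinct}
\Pb[\tilde N=N\neq*]\leq8\theta+m^{-1/2}.
\end{equation}

\emph{Step 4: A second sample.}
Let $\alpha=1/1000$.
Let $\pi$ permute each block uniformly at random, fixing positions outside the blocks.
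Declare each position $n$ \emph{kept} with probability $\alpha$.
Put $X'_{\pi(n)}=X_n$ if $n$ is kept, and otherwise draw $X'_{\pi(n)}$ afresh from $\rho$.
All of these choices are independent of each other and of the earlier ones, and $X'$ has the same law as $X$.
Write $y'=y_{X'}$.
We will bound
\[
J=\E\Big[\one[N\neq*\text{ and }N\text{ is kept}]\,\big(1-\exp(-y'(D))\big)\Big]
\]
from both sides.

For the upper bound, $1-\exp(-y'(D))\leq\min\big(1,\,y'(D\setminus\tilde D)+y'(\tilde D)\big)$.
By \eqref{eq_distinct}, the probability that $N$ and $\tilde N$ are both kept positions is at most $\alpha(8\theta+m^{-1/2})+\alpha^2$.
Given $X$, the vector $y'$ is independent of $(D,\tilde D)$, so \eqref{eq_kkt} and \eqref{eq_close} give $\E\,y'(D\setminus\tilde D)\leq2\theta$.
If position $n$ is not kept, then $X'$ is independent of $X_n$.
Since $(g,\tilde N)$ has the same law as $(g,N)$ given $X$, we get from \eqref{eq_ghost} that
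\[
\E\big[\one[\tilde N\neq*\text{ is not kept}]\,y'(\tilde D)\big]\leq\sum_{e\in E}\sum_nP(e)\,\omega_{t_e}(n)\,\E\,y'(D_e)\leq\theta .
\]
As $\tilde D=\emptyset$ when $\tilde N=*$, these estimates give
\begin{equation}\label{eq_upper}
J\leq\alpha(8\theta+m^{-1/2})+\alpha^2+3\theta .
\end{equation}

For the lower bound, \eqref{eq_norm} shows that omitting the denominators $\max(1,B_g)$ changes $J$ by at most $\alpha m^{-1/2}$.
Therefore
\begin{equation}\label{eq_expand}
J+\alpha m^{-1/2}\geq\alpha\sum_{e=(g,i)\in E_0}P(e)\sum_n\omega_{t_e}(n)\,\E\big[s_e(X)(1-s_e(X'))\mid X_n=i,\ n\text{ kept}\big].
\end{equation}
Fix $e=(g,i)\in E_0$.
Write $\omega=\omega_{t_e}$ and $\bar s(n)=\E[s_e(X)\mid X_n=i]$, so that $\sum_n\omega(n)\bar s(n)=S_e=\frac12$.

If each coordinate of a point in a product space is kept with probability $\alpha$ and otherwise resampled, then the Efron--Stein component indexed by a set $S$ of coordinates is multiplied by $\alpha^{|S|}$ in expectation \cite[Chapter 8]{odonnell}.
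Hence a $[0,1]$-valued function of the old point and a $[0,1]$-valued function of the new point have covariance at least $-\alpha/4$.
We apply this to the coordinates other than $n$, after conditioning also on $\pi$.
If $\pi(n)=n'$, the conditional expectation in \eqref{eq_expand} is then at least $\bar s(n)(1-\bar s(n'))-\alpha/4$, and it is always nonnegative.
For $n$ in the support of $\omega$, we have $\Pb[\pi(n)=n']\geq\omega(n')/3$ for every $n'$.
So the inner sum in \eqref{eq_expand} is at least
\[
\frac13\sum_{n,n'}\omega(n)\omega(n')\Big(\bar s(n)(1-\bar s(n'))-\frac\alpha4\Big)=\frac{1-\alpha}{12}\geq\frac1{24}.
\]
Thus $J\geq\alpha(1/768-m^{-1/2})$.
Comparing with \eqref{eq_upper} gives
\[
\frac1{768}-\frac1{1000}\leq2m^{-1/2}+3008\,\theta .
\]
Since $m\geq\lfloor1/(64\theta)\rfloor$, this is false when $\theta$ is a sufficiently small absolute constant.
\end{proof}

\subsection{Upper Envelopes for Set Systems}

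We identify subsets of $A$ with their indicator functions, and use two standard facts.

\begin{fact}\label{fact_vc}
Let $\C\subseteq\{0,1\}^A$ have VC-dimension at most $d\geq1$.
\begin{enumerate}
\item (Sauer--Shelah.) For finite $Z\subseteq A$, the set $\C|_Z$ of restrictions to $Z$ has size at most $(3+3|Z|/d)^d$.
\item (\cite{hw,behw}.) For $0<\delta\leq1/2$ and any finitely supported probability measure $\mu$ on $A$, there is a set of size $O(d\delta^{-1}\log\delta^{-1})$ that meets every symmetric difference $g\triangle g'$ with $g,g'\in\C$ and $\mu(g\triangle g')\geq\delta$.
\end{enumerate}
\end{fact}

The second statement is the $\eps$-net theorem for the class of symmetric differences, which has VC-dimension $O(d)$.
Given $W\subseteq A$, say that $g\in\C$ is \emph{ambiguous at $a$ over $W$} if some $g'\in\C$ agrees with $g$ on $W$ but not at $a$.

\begin{thm}\label{thm_cells}
Let $\C\subseteq\{0,1\}^A$ be closed in the product topology and have VC-dimension at most $d\geq1$.
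Let $f\in\C$ and let $A_0\subseteq A$ be finite.
Then there are $W\subseteq A$ of size $O(d^2\log2d)$ and a finitely supported probability measure $\nu$ on $\C$ such that
\begin{enumerate}
\item $\nu\{g:g(a)\neq f(a)\}\leq1/8$ for all $a\in A$;
\item $\nu\{g:g\text{ is ambiguous at }a\text{ over }W\}\leq1/8$ for all $a\in A_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\theta$ from Lemma \ref{lem_increment}, and set
\[
\beta=\beta_0/d,\qquad p=\theta\beta,\qquad R=d\log(6/p),\qquad\lambda=8R.
\]
Since $\lambda\beta=8\beta_0\log(6/(\theta\beta))$ and $\beta\leq\beta_0$, we can choose an absolute constant $0<\beta_0\leq\theta$ so small that
\begin{equation}\label{eq_constants}
\lambda\beta+1<\theta\log(1/\beta)\quad\text{for all }d\geq1 .
\end{equation}
For finite $Z\subseteq A$ and a finitely supported probability measure $\nu$ on $\C$, draw $g$ from $\nu$ and define
\[
\err(\nu)=\sup_{a\in A}\Pb[g(a)\neq f(a)],\qquad\Phi(Z,\nu)=H(g|_Z)-\lambda\,\err(\nu)-p|Z| .
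\]
By Fact \ref{fact_vc}(1), $H(g|_Z)-p|Z|/2\leq R$.
Thus $\Phi$ is bounded above, and it vanishes when $Z=\emptyset$ and $\nu$ is concentrated at $f$.
Fix $(Z,\nu)$ with $\Phi(Z,\nu)\geq\max(0,\sup\Phi-1)$.
Then $\err(\nu)\leq1/8$, which is (1), and $|Z|\leq2R/p=O(d^2\log2d)$.

Let $\delta=p/2$, and let $k=O(d^2\log2d)$ be the bound in Fact \ref{fact_vc}(2).
We claim that (2) holds for some $W=Z\cup T$ with $|T|\leq k$.
Suppose not, and let $G$ be the support of $\nu$.
An \emph{option} $o$ consists of a point $x_o\in A_0$ and, for each $g\in G$, a concept $g^o\in\C$ agreeing with $g$ on $Z$, such that the function
\[
b_o(a)=\nu\{g:g^o(a)\neq g(a)\}
\]
satisfies $b_o(x_o)\geq1/8$.
The options form a compact subset of $A_0\times\C^G$, and each $b_o(a)$ is continuous in $o$.

Given a finitely supported probability measure $\mu$ on $A$, take $T$ from Fact \ref{fact_vc}(2).
The failure of (2) for $Z\cup T$ gives an option $o$ in which every $g^o$ agrees with $g$ on $T$, and so $\int b_o\,d\mu\leq\delta$.
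By the minimax theorem, for each finite $A_1\subseteq A$, some convex combination of the functions $b_o$ is at most $\delta$ on $A_1$.

We next make this hold on all of $A$, with $2\delta$ in place of $\delta$.
We have $|g^o(a)-g(a)|=\pm(g^o(a)-g(a))$, with a sign depending only on $g$ and $a$.
Hence any options $o_1,\dots,o_M$ satisfy
\[
\E\Big\|\sum_i\sigma_ib_{o_i}\Big\|_\infty\leq r_\C^*(M)+\sqrt M=o(M).
\]
By \eqref{eq_symm}, there is an $M$, independent of $A_1$, such that some average of $M$ functions $b_o$ is at most $2\delta$ on $A_1$.
By compactness, there are options $o_1,\dots,o_M$ with $\frac1M\sum_ib_{o_i}\leq2\delta=\theta\beta$ on $A$.

Apply Lemma \ref{lem_increment} with $I=\{1,\dots,M\}$ carrying the uniform measure, $x_i=x_{o_i}$, and
\[
E=\{(g,i):g^{o_i}(x_i)\neq g(x_i)\},\qquad D_{(g,i)}=g\triangle g^{o_i}.
\]
We obtain a random pair $(g,D)$ and a finite set $Z'$.
The concept $g'=g\triangle D$ lies in $\C$ and agrees with $g$ on $Z$.
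Its law $\nu'$ satisfies $\err(\nu')\leq\err(\nu)+\beta$, and
\[
H(g'|_{Z\cup Z'})=H(g|_Z)+H(g'|_{Z'}\mid g|_Z)\geq H(g|_Z)+H(D\cap Z'\mid g).
\]
By \eqref{eq_constants},
\[
\Phi(Z\cup Z',\nu')\geq\Phi(Z,\nu)+\theta\log(1/\beta)-\lambda\beta>\Phi(Z,\nu)+1,
\]
contradicting the choice of $(Z,\nu)$.
\end{proof}

The measure $\nu$ may have a long description.
As in \cite{cai}, we replace it using the weighted majority algorithm of \cite{lw}.
For $\tau\in\C|_W$, let
\[
\tau^+(a)=\max\{g(a):g\in\C,\ g|_W=\tau\}.
\]
Given labeled points $(a_1,\ell_1),\dots,(a_t,\ell_t)$, give $\tau$ the weight $2^{-|\{j\,:\,\tau^+(a_j)\neq\ell_j\}|}$.
Their \emph{vote over $W$} is the function that equals $1$ at $a$ exactly when the $\tau$ with $\tau^+(a)=1$ carry more than half of the total weight.

\begin{lem}\label{lem_vote}
In the setting of Theorem \ref{thm_cells}, there are $W\subseteq A$ of size $O(d^2\log2d)$ and $a_1,\dots,a_t\in A$ with $t=O(d\log2d)$, such that the vote $u$ of the labeled points $(a_j,f(a_j))$ over $W$ satisfies $u\geq f$ on $A$ and $u=f$ on $A_0$.
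\end{lem}

\begin{proof}
Take $W$ and $\nu$ from Theorem \ref{thm_cells}, and call $a$ a \emph{test} if $a\in A_0$ or $f(a)=1$.
Let $\tau=g|_W$ with $g$ drawn from $\nu$.
At a test $a$, the event $\tau^+(a)\neq f(a)$ implies either that $g(a)\neq f(a)$, or that $a\in A_0$ and $g$ is ambiguous at $a$.
So it has probability at most $1/4$.

Start with the empty list.
As long as there is a test $a$ at which the $\tau$ with $\tau^+(a)\neq f(a)$ carry at least half of the weight, append $a$ to the list.
After $t$ steps, the total weight is at most $(3/4)^t|\C|_W|$.
By averaging over $\nu$, some $\tau$ has made at most $t/4$ errors, and so has weight at least $2^{-t/4}$.
Thus $t\leq9\log|\C|_W|=O(d\log2d)$.
When the process stops, the vote is correct at every test.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_compression}]
Let $\C$ be a set system on $X$, and fix a linear order on $X$.
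Given a finite sample $A\subseteq X$ labeled by $f\in\C$, apply Lemma \ref{lem_vote} to $\C|_A$ with $A_0=A$.
Keep the labeled examples in $W\cup\{a_1,\dots,a_t\}$.
As side information, record the position of each $a_j$ among the kept examples, and whether it lies in $W$.
This takes $O(d\log^22d)$ bits.
The vote at $x\in X$ depends only on these data and on the restriction of $\C$ to $W\cup\{a_1,\dots,a_t,x\}$.
So it can be computed without knowing $A$, and it agrees with $f$ on $A$.
\end{proof}

\section{Model-Theoretic Preliminaries and Notation}\label{sec_prelim}

Our conventions for continuous logic are those of \cite{mtfms}.
Fix a complete theory with monster model $\U$, and a definable predicate $\phi(x;y)$ with values in $[0,1]$.
We use bounded real-valued predicates in intermediate expressions, which is harmless after rescaling.
The predicate $\phi$ is \emph{NIP} if $Q_\phi=\{\phi(\,\cdot\,;b):b\in\U^y\}$ is a VC class on $\U^x$.
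This agrees with the definition by indiscernible sequences \cite[Lemma 5.4]{randomVC}.

For closed $A\subseteq M^x$, the pair $(M,A)$ is the expansion of $M$ by the distance to $A$.
In this structure we may quantify over $A$ \cite[Section 9]{mtfms}.
Below, $z$ is a finite or countable tuple of copies of $x$, and $A^z$ is the set of corresponding tuples from $A$.

\begin{defn}\label{defn_HD}
Let $\delta>0$.
A definable predicate $\psi(x;z)$ is a \emph{uniform honest definition of $\phi$ above diameter $\delta$} if the following holds.
For every model $M$, closed $A\subseteq M^x$ of diameter greater than $\delta$, $b\in M^y$, and $|M|^+$-saturated $(M',A')\succeq(M,A)$, there is $c\in A'^z$ such that
\begin{itemize}
\item $\psi(a;c)=\phi(a;b)$ for all $a\in A$;
\item $\psi(a;c)\geq\phi(a;b)$ for all $a\in A'$.
\end{itemize}
We say that $\phi$ \emph{has uniform honest definitions} if there is such a $\psi$ for each $\delta>0$.

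We say that $\phi$ \emph{has UDTFS} if for each $\delta>0$ there is $\psi(x;z)$ such that, for every finite $A\subseteq\U^x$ of diameter greater than $\delta$ and every $b\in\U^y$, some $c\in A^z$ satisfies $\psi(a;c)=\phi(a;b)$ for all $a\in A$.
\end{defn}

For the discrete metric and $\delta<1$, the diameter condition is the usual requirement $|A|\geq2$, and we recover the classical notions.
The definitions in \cite{anderson} are written with $|A|\geq2$ for all metrics, but the coding argument there depends on the distance between two points of $A$.
This dependence cannot be removed, even in an NIP theory.
To see this, let $M=[0,1]$ with its usual metric, $\phi(x;y)=y$ and $A=\{0,t\}$.
For any fixed $\psi$, the values $\psi(0;c)$ for $c\in A^z$ converge uniformly to a single number as $t\to0$, so they cannot include both $0$ and $1$.
The diameter enters our proofs only to code a choice from a finite set of predicates, and Theorem \ref{thm_approx} needs no such condition.

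We will verify honesty in the following finitary form, as in \cite{cs2,anderson}.

\begin{lem}\label{lem_finite}
Suppose that for every $M$, closed $A\subseteq M^x$ of diameter greater than $\delta$, $b\in M^y$ and finite $A_0\subseteq A$, there is $c\in A^z$ such that $\psi(\,\cdot\,;c)\geq\phi(\,\cdot\,;b)$ on $A$, with equality on $A_0$.
Then $\psi$ is a uniform honest definition of $\phi$ above diameter $\delta$.
\end{lem}

\begin{proof}
In the language of the pair, consider the conditions saying that each coordinate of $z$ lies in $A$, that $\sup_{x\in A}(\phi(x;b)-\psi(x;z))\leq0$, and that $\psi(a;z)=\phi(a;b)$ for each $a\in A$.
They are finitely satisfiable in $(M,A)$, and so are realized in $(M',A')$.
\end{proof}

\section{NIP Formulas and Honest Definitions}\label{sec_HD}

\subsection{Real-Valued Predicates}

We first obtain approximate honest definitions with finitely many parameters.

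\begin{thm}\label{thm_approx}
Let $\phi(x;y)$ be NIP and let $\eps>0$.
There are $k$ and a finite set $\Psi$ of $[0,1]$-valued definable predicates $\psi(x;x_1,\dots,x_k)$ with the following property.
For every $M$, nonempty $A\subseteq M^x$, $b\in M^y$ and finite $A_0\subseteq A$, there are $\psi\in\Psi$ and $c\in A^k$ such that
\[
\psi(a;c)\geq\phi(a;b)-\eps\ \text{ for }a\in A,\qquad\psi(a;c)\leq\phi(a;b)+\eps\ \text{ for }a\in A_0 .
\]
Each $\psi\in\Psi$ is an average of predicates of the form
\begin{equation}\label{eq_shape}
\sup_y\Big(\phi(x;y)+\sum_{j=1}^kw_j\phi(x_j;y)\Big)-\sup_y\sum_{j=1}^kw_j\phi(x_j;y),\qquad w_j\in\mathbb R .
\end{equation}
\end{thm}

\begin{proof}
By Fact \ref{fact_width}, there are $n,m,l$ satisfying the hypotheses of Theorem \ref{thm_envelope} for $Q_\phi$ and $\eps/9$.
They also satisfy those hypotheses for $Q=\{\phi(\,\cdot\,;b')|_A:b'\in M^y\}$, whose widths are no larger.
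Apply that theorem to $f=\phi(\,\cdot\,;b)|_A$.
The resulting function $u$ is an average of instances of \eqref{eq_shape}.
Its parameters are $a_1,\dots,a_l$ and the entries of $Z_1,\dots,Z_m$, so we may take $k=l+mn$, with dummy variables when a tuple is short.
The predicate depends only on the coefficients $s_j\in\{-1,0,1\}$ and the lengths $|Z_i|\leq n$, for which there are finitely many choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
$(1)\Rightarrow(2)$.
Fix $\delta>0$.
For each $n\geq0$, take $\Psi_n$ from Theorem \ref{thm_approx} with $\eps=2^{-n}$.
Using a new pair of variables $x_\psi,x'_\psi$ for each $\psi\in\Psi_n$, define
\[
\psi_n=\max_{\psi\in\Psi_n}\ \min\big(1,\mathrm{dist}(x_\psi,x'_\psi)/\delta\big)\cdot\psi .
\]
If $A$ has diameter greater than $\delta$, we can choose the new parameters in $A$ so that $\psi_n$ equals any prescribed member of $\Psi_n$.
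Give the predicates $\psi_n$ disjoint parameter variables, and let $z$ be their concatenation.

We pass to a forced limit, as in \cite{local_stab,anderson}.
Let $\chi_0=\psi_0$, and let $\chi_{n+1}$ be the median of $\chi_n-2^{-n}$, $\psi_{n+1}$ and $\chi_n+2^{-n}$.
These predicates take values in $[0,1]$ and converge uniformly to a definable predicate $\chi(x;z)$.
Suppose that at some point, $\psi_n\geq r-2^{-n}$ for all $n$.
Then $\chi_n\geq r-2^{-n}$ there by induction, because $\chi_{n+1}\geq\min(\psi_{n+1},\chi_n+2^{-n})$.
Hence $\chi\geq r$ at that point.
Symmetrically, if $\psi_n\leq r+2^{-n}$ for all $n$, then $\chi\leq r$.

Given $A$, $b$ and $A_0$, choose the parameters of each $\psi_n$ by Theorem \ref{thm_approx}.
Then $\chi(\,\cdot\,;c)\geq\phi(\,\cdot\,;b)$ on $A$, with equality on $A_0$, and Lemma \ref{lem_finite} applies.

$(2)\Rightarrow(3)$.
If $A$ is finite, then $A'=A$ in every elementary extension of $(M,A)$.

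$(3)\Rightarrow(1)$.
Suppose that $Q_\phi$ shatters arbitrarily large finite sets at $(r,s)$, where $r<s$.
By uniform continuity of $\phi$, there is $\delta>0$ such that distinct points of such a set have distance greater than $\delta$.
Let $\psi(x;z)$ witness UDTFS for this $\delta$.
It is uniformly within $(s-r)/4$ of a predicate depending on only $k$ of the coordinates of $z$, for some finite $k$.
Let $A$ be a shattered set of size $n\geq2$.
The $2^n$ functions that shatter $A$ are pairwise at distance at least $s-r$ on $A$, so their defining tuples in $A^z$ must differ on these $k$ coordinates.
Thus $2^n\leq n^k$, which fails for large $n$.
\end{proof}

\subsection{The Number of Parameters}

We finish by observing that the vote in Lemma \ref{lem_vote} is first-order definable.

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Regard $\phi$ as $\{0,1\}$-valued.
Let $A\subseteq M^x$ with $|A|\geq2$, let $b\in M^y$, and let $A_0\subseteq A$ be finite.
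Let $\C$ be the closure of $\{\phi(\,\cdot\,;b')|_A:b'\in M^y\}$ in $\{0,1\}^A$.
Taking the closure does not change restrictions to finite sets, so $\C$ has VC-dimension at most $d$.
Apply Lemma \ref{lem_vote} to $f=\phi(\,\cdot\,;b)|_A$.
Enlarging $W$ preserves the conclusion of Theorem \ref{thm_cells}, so we may take $W$ nonempty.
List it as $w_1,\dots,w_k$, with repetitions, where $k=O(d^2\log2d)$ depends only on $d$.

For $\tau\in\{0,1\}^k$, the statements $\tau\in\C|_W$ and $\tau^+(x)=1$ are expressed by
\[
\exists y\bigwedge_{j\leq k}\phi(w_j;y)=\tau_j\qquad\text{and}\qquad\exists y\Big(\phi(x;y)=1\wedge\bigwedge_{j\leq k}\phi(w_j;y)=\tau_j\Big).
\]
Once $t$ and the labels $f(a_j)$ are fixed, the vote at $x$ is a fixed Boolean combination of these formulas and their instances at $a_1,\dots,a_t$.
Reserve $O(d\log2d)$ slots for the points $a_j$.
Each slot is unused, has label $0$, or has label $1$, and we code these three cases by two equalities between additional parameters from $A$.
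This gives a single formula $\psi(x;z)$, depending only on $\phi$ and $d$, with $O(d^2\log2d)$ copies of $x$ in $z$.
By Lemma \ref{lem_vote}, it satisfies the hypothesis of Lemma \ref{lem_finite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aiyer} S. Aiyer, Y. Mansour, S. Moran, H. Shao and T. Waknine, \textsl{Scale-sensitive shattering: learnability and evaluability at optimal scale}, arXiv:2605.13684, 2026.

\bibitem{anderson} A. Anderson, \textsl{NIP and distal metric structures}, arXiv:2310.04393, 2023.

\bibitem{bks} M. Bays, I. Kaplan and P. Simon, \textsl{Density of compressible types and some consequences}, arXiv:2107.05197, 2021.

\bibitem{randomVC} I. Ben Yaacov, \textsl{Continuous and random Vapnik--Chervonenkis classes}, Israel J. Math. \textbf{173} (2009), 309--333.

\bibitem{mtfms} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \textsl{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. \textbf{350} (2008), 315--427.

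\bibitem{local_stab} I. Ben Yaacov and A. Usvyatsov, \textsl{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem{behw} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth, \textsl{Learnability and the Vapnik--Chervonenkis dimension}, J. ACM \textbf{36} (1989), 929--965.

\bibitem{cai} Y. Cai, V. Gupta, Y. Jiang, C. Liaw, A. Mehta, S. Moran, G. Velegkas, D. Wang and M. K. Warmuth, \textsl{Near-quadratic sample compression for all VC classes}, arXiv:2611.25011, 2026.

\bibitem{cs1} A. Chernikov and P. Simon, \textsl{Externally definable sets and dependent pairs}, Israel J. Math. \textbf{194} (2013), 409--425.

\bibitem{cs2} A. Chernikov and P. Simon, \textsl{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5217--5235.

\bibitem{ek} S. Eshel and I. Kaplan, \textsl{On uniform definability of types over finite sets for NIP formulas}, J. Math. Log. \textbf{21} (2021), 2150015.

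\bibitem{fan} K. Fan, \textsl{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{fw} S. Floyd and M. K. Warmuth, \textsl{Sample compression, learnability, and the Vapnik--Chervonenkis dimension}, Machine Learning \textbf{21} (1995), 269--304.

\bibitem{ggms} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \textsl{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{hks} S. Hanneke, A. Kontorovich and M. Sadigurschi, \textsl{Sample compression for real-valued learners}, arXiv:1805.08254, 2018.

\bibitem{hw} D. Haussler and E. Welzl, \textsl{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{lw} N. Littlestone and M. K. Warmuth, \textsl{The weighted majority algorithm}, Inform. and Comput. \textbf{108} (1994), 212--261.

\bibitem{my} S. Moran and A. Yehudayoff, \textsl{Sample compression schemes for VC classes}, J. ACM \textbf{63} (2016), Article 21.

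\bibitem{odonnell} R. O'Donnell, \textsl{Analysis of Boolean functions}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
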